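\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\TD{T_{\mathrm D}}
\newcommand\TN{T_{\mathrm N}}

\begin{document}

\title[Two spectra in the Sobolev scale]{Two spectra of Sturm--Liouville
operators with singular potentials.\\ An elementary proof in the Sobolev scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34A55, Secondary 34B24, 34L20}
\keywords{Two spectra, distributional potentials, Pr\"ufer angle, interpolation}

\begin{abstract}
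We give a short self-contained proof of the Hryniv--Mykytyuk description of
the Dirichlet and Neumann--Dirichlet spectra of Sturm--Liouville operators
with real potentials in $W^{s-1}_2(0,1)$, $s\in[0,1]$. Once the Pr\"ufer
angles of the eigenfunctions are frozen, the eigenvalue remainders are linear
in the primitive of the potential. Linear interpolation then handles all $s$,
in both directions at once.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intr}

Let $\si\in L_2(0,1)$ be real-valued and let $q=\si'$ in the sense of
distributions. The expression $-\frac{d^2}{dx^2}+q$ gives rise to a Dirichlet
operator $\TD$ and a Neumann--Dirichlet operator $\TN$, defined in
Section~\ref{sec:pre}. The Neumann condition involves $\si$ itself, so we
treat $\si$ as the unknown; as in~\cite{HMscale}, the inclusion
$q\in W^{s-1}_2(0,1)$ means that $\si\in W^s_2(0,1)$. When the two operators
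are positive, we list their eigenvalues in increasing order as $\la_n^2$ and
$\mu_n^2$, with $\la_n,\mu_n>0$. The sequences that occur are described in
terms of the conditions
\begin{itemize}
\item[(A1)] $\mu_n<\la_n<\mu_{n+1}$ for every $n\in\bN$;
\item[(A2)] the remainders $\wt\la_n:=\la_n-\pi n$ and
  $\wt\mu_n:=\mu_n-\pi(n-\frac12)$ are square summable;
\end{itemize}
and of the function
\begin{equation}\label{eq:si*}
  \si^*(x):=2\sum_{n=1}^\infty\wt\mu_n\sin[(2n-1)\pi x]
           -2\sum_{n=1}^\infty\wt\la_n\sin(2\pi nx).
\end{equation}

For $s=1$ such a description goes back to Marchenko~\cite[Theorem~3.4.1]{Ma}.
Hryniv and Mykytyuk obtained it for $s=0$ in~\cite{HMtwo}, and for the whole
range in~\cite{HMscale}, whose main theorem is the subject of this paper.

\begin{theorem}\label{thm:main}
Let $s\in[0,1]$. Sequences $(\la_n^2)$ and $(\mu_n^2)$, with $\la_n,\mu_n>0$,
are the eigenvalues of $\TD$ and $\TN$ for some real-valued
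$\si\in W^s_2(0,1)$ if and only if \textup{(A1)} and \textup{(A2)} hold and
$\si^*\in W^s_2(0,1)$.
\end{theorem}

The proof in~\cite{HMscale} starts from the case $s=0$ and from the eigenvalue
asymptotics of~\cite{HMas}. It goes on through the asymptotics of the norming
constants, a Wiener-type lemma, and a factorization theorem for the
Gelfand--Levitan--Marchenko equation, and it treats three ranges of $s$
separately. A second proof, which covers all $s\ge0$, is due to Savchuk and
Shkalikov~\cite{SS05,SS10}. It rests on their theorem~\cite{SS06} that the
nonlinear part of the spectral map gains smoothness. That theorem is obtained
by interpolating analytic nonlinear maps~\cite{SS13} and is applied in a
bootstrap on $s$. Nonlinear interpolation is also used in the stability
analysis of~\cite{Hr}.

We use none of these results. Our observation is that every $\si\in L_2(0,1)$
satisfies an identity
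\[
   \si^*=(I+K)\si+\text{a trigonometric polynomial},
\]
where $K$ is a \emph{linear} operator, depending on $\si$, whose norm is at
most $\frac12$ both in $L_2(0,1)$ and in $W^1_2(0,1)$. The bound in
$W^1_2(0,1)$ requires no smoothness of $\si$. This gives the following
statement, which contains everything in Theorem~\ref{thm:main} that depends
on~$s$.

\begin{theorem}\label{thm:reg}
If $\si\in L_2(0,1)$ is real-valued and $\TD$, $\TN$ are positive, then
\textup{(A1)} and \textup{(A2)} hold. Moreover, for each $s\in[0,1]$,
\[
   \si\in W^s_2(0,1)\iff\si^*\in W^s_2(0,1).
\]
\end{theorem}

What remains is existence for $s=0$. It could be quoted from~\cite{HMtwo}, as
is done in~\cite{HMscale}, but we prove it too.

\begin{theorem}\label{thm:ex}
If positive numbers $\la_n$, $\mu_n$ satisfy \textup{(A1)} and \textup{(A2)},
then $(\la_n^2)$ and $(\mu_n^2)$ are the eigenvalues of $\TD$ and $\TN$ for
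some real-valued $\si\in L_2(0,1)$.
\end{theorem}

Several of our tools are borrowed. The modified Pr\"ufer angle was used for
these operators by Savchuk and Shkalikov~\cite{SS03}. Reading a nonlinear
relation as a linear one with frozen coefficients is a familiar device in
regularity theory, and in inverse spectral theory it goes back to
Borg~\cite{Bo}. For Theorem~\ref{thm:ex} we follow the scheme of P\"oschel and
Trubowitz~\cite{PT}: solve the problem for small data, then move finitely many
eigenvalues by Darboux transformations. Savchuk and Shkalikov adapted it to
the present problem in~\cite{SS05}. See also Chelkak's fixed point proof for
$L_p$-potentials~\cite{Ch}, and~\cite{Ho,Le} for finite changes in one of two
spectra. Our contribution is the proof of Theorem~\ref{thm:reg}, together with
the short form that the local step takes in Pr\"ufer variables. We do not
discuss uniqueness, norming constants, or the inclusion
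$\si^*-\si\in W^{2s}_2(0,1)$ of~\cite{HMas}; none of them is part of
Theorem~\ref{thm:main}.

Section~\ref{sec:pre} sets up the operators and their Pr\"ufer angles.
Theorem~\ref{thm:reg} is proved in Section~\ref{sec:asym}, and
Theorems~\ref{thm:ex} and~\ref{thm:main} in Section~\ref{sec:inverse}. Apart
from the selfadjointness of the operators, we quote only two textbook results:
Sturm's oscillation theory (Proposition~\ref{pro:sturm}) and interpolation of
linear operators (Appendix~\ref{sec:sobolev}).

\section{Preliminaries}\label{sec:pre}

Write $u^{[1]}:=u'-\si u$ for the quasi-derivative. Following~\cite{SS99}, we
realize $-u''+qu$ as $l_\si(u):=-(u^{[1]})'-\si u'$, defined when $u$ and
$u^{[1]}$ are absolutely continuous and $l_\si(u)\in L_2(0,1)$. The conditions
$u(0)=u(1)=0$ single out $\TD$, and $u^{[1]}(0)=u(1)=0$ single out $\TN$. Both
operators are selfadjoint with discrete spectrum~\cite{SS99}. The equation
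$l_\si(u)=zu$ is the system
\begin{equation}\label{eq:sys}
   u'=\si u+u^{[1]},\qquad (u^{[1]})'=-(\si^2+z)u-\si u^{[1]},
\end{equation}
whose coefficients are integrable.

It is convenient to have the common boundary condition at $x=0$. The change
$u(x)\mapsto u(1-x)$ replaces $\si(x)$ by $-\si(1-x)$ and $u^{[1]}(x)$ by
$-u^{[1]}(1-x)$. We make this change, and replace $\si^*(x)$ by $-\si^*(1-x)$
as well; membership in $W^s_2(0,1)$ is not affected. Thus \emph{from now on}
$\TN$ has the boundary conditions $u(0)=u^{[1]}(1)=0$, and~\eqref{eq:si*}
reads
\begin{equation}\label{eq:si*2}
   \si^*(x)=-2\sum_{k=1}^\infty\eps_k\sin\pi kx,\qquad
   \eps_k:=\nu_k-\frac{\pi k}2,
\end{equation}
where $\nu_{2n-1}:=\mu_n$ and $\nu_{2n}:=\la_n$.

The \emph{angle} of a nontrivial real solution $u$ of~\eqref{eq:sys} is a
continuous polar angle of the vector $(u^{[1]},u)$. For $z\in\bR$, let
$u(\cdot,z)$ be the solution with $u(0)=0$ and $u^{[1]}(0)=1$, and let
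$\phi(\cdot,z)$ be its angle, with $\phi(0,z)=0$.

\begin{proposition}[Sturm]\label{pro:sturm}
For $x>0$, the angle $\phi(x,z)$ is positive and strictly increasing in $z$,
and $\phi(1,\cdot)$ maps $\bR$ onto $(0,\infty)$. If $\chi(\cdot,z)$ is the
angle of a solution with $\chi(1,z)=\alpha$ independent of $z$, then, for
$x<1$, $\chi(x,z)$ is strictly decreasing in $z$, and is negative if
$\alpha=0$.
\end{proposition}

This is the classical statement~\cite[Ch.~8]{At}, \cite[Ch.~4]{Ze} for the
regular equation $-(Pv')'-\si^2Pv=zPv$, where $P(x):=\exp(2\int_0^x\si)$.
Indeed, the substitution $v=P^{-1/2}u$, $Pv'=P^{1/2}u^{[1]}$
turns~\eqref{eq:sys} into that equation, and a positive rescaling of the
coordinate axes preserves the order of angles and fixes the multiples
of~$\pi/2$.

Define $z_k=z_k(\si)$, $k\in\bN$, by $\phi(1,z_k)=\pi k/2$. Then
$z_1<z_2<\dots$; the $z_k$ with odd $k$ are the eigenvalues of $\TN$, and those
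with even $k$ are the eigenvalues of $\TD$. In particular, if $z_1>0$, then
$z_k=\nu_k^2$ and (A1) holds.

\begin{lemma}\label{lem:pruefer}
Let $\nu>0$. Then $\nu^2=z_k$ if and only if there is an absolutely continuous
function $\theta$ such that
\begin{equation}\label{eq:pruefer}
   \theta'=\nu+\si\sin2\theta+\nu^{-1}\si^2\sin^2\theta,\qquad
   \theta(0)=0,\quad\theta(1)=\frac{\pi k}2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=u(\cdot,\nu^2)$ and write $\nu u=r\sin\theta$, $u^{[1]}=r\cos\theta$,
with $r>0$ and $\theta(0)=0$. By~\eqref{eq:sys},
$r^2\theta'=\nu[(u^{[1]}+\si u)^2+\nu^2u^2]$, which is the differential
equation in~\eqref{eq:pruefer}. Its right-hand side is Lipschitz in $\theta$
with an integrable constant, so it has no other solution vanishing at $0$.
Finally, $\theta(1)=\pi k/2$ exactly when $\phi(1,\nu^2)=\pi k/2$.
\end{proof}

\section{Asymptotics of the eigenvalues}\label{sec:asym}

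Fix a real-valued $\si\in L_2(0,1)$ with $z_1>0$. In this section $C$ stands
for constants that depend only on $\si$, and $\|\cdot\|_s$ is the norm of
$W^s_2(0,1)$. Let $\theta_k$ solve~\eqref{eq:pruefer} with $\nu=\nu_k$, and set
\[
   \rho_k(x):=\theta_k(x)-\frac{\pi kx}2,\qquad
   g_k:=\sin2\theta_k+\nu_k^{-1}\si\sin^2\theta_k .
\]
Then $\rho_k(0)=\rho_k(1)=0$ and $\rho_k'=\eps_k+\si g_k$, so that
\begin{equation}\label{eq:eps}
   \eps_k=-\int_0^1\si g_k\,dx .
\end{equation}
Since $\|g_k\|_0\le1+\|\si\|_0/\nu_1$, the $\eps_k$ are bounded, and hence
$\nu_k^{-1}\le C/k$.

Put $F_k(x):=\int_0^x\si(t)e^{i\pi kt}\,dt$. Bessel's inequality gives
$\sum_{k\ge1}|F_k(x)|^2\le\|\si\|_0^2$ for each $x$. Therefore the numbers
\[
   d_k:=k^{-1}+|F_k(1)|+\|F_k\|_0+|F_{2k}(1)|+\|F_{2k}\|_0
\]
are square summable.

\begin{lemma}\label{lem:rho}
We have $|\eps_k|+\|\rho_k\|_0\le Cd_k$.
\end{lemma}

\begin{proof}
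Write $\sin2\theta_k=\sin\pi kx+b_k\rho_k$ with $|b_k|\le2$, and let
$S_k:=\operatorname{Im}F_k$. The function $\eta_k:=\rho_k-S_k$ vanishes at $0$
and solves the linear equation
\[
   \eta_k'=\si b_k\eta_k+\eps_k+r_k,\qquad
   r_k:=\si b_kS_k+\nu_k^{-1}\si^2\sin^2\theta_k ,
\]
in which $\int_0^1|r_k|\,dx\le Cd_k$. Thus
\[
   \eta_k(x)=\int_0^x\exp\Bigl(\int_t^x\si b_k\Bigr)
             \bigl(\eps_k+r_k(t)\bigr)\,dt ,
\]
and the exponential lies between $e^{-2\|\si\|_0}$ and $e^{2\|\si\|_0}$. Taking
$x=1$, where $\eta_k(1)=-S_k(1)$, we get $|\eps_k|\le Cd_k$. The same formula
now gives $\max|\eta_k|\le Cd_k$, whence $\|\rho_k\|_0\le Cd_k$.
\end{proof}

We now keep the functions $g_k$ fixed and let the explicit factor $\si$
in~\eqref{eq:eps} vary. This leads to the linear functionals
\[
   \kappa_k(f):=\int_0^1f(x)\bigl(g_k(x)-\sin\pi kx\bigr)\,dx .
\]

\begin{lemma}\label{lem:key}
For $j=0,1$ and all $f\in W^j_2(0,1)$, we have
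$k^j|\kappa_k(f)|\le Cd_k\|f\|_j$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from
$\|g_k-\sin\pi kx\|_0\le2\|\rho_k\|_0+\nu_k^{-1}\|\si\|_0\le Cd_k$.

For $j=1$, multiply the equation in~\eqref{eq:pruefer} by $\sin2\theta_k$ and
use the identity
$\sin^2\theta-\sin^22\theta=\frac12(\cos4\theta-\cos2\theta)$. The result is
\[
   \nu_kg_k=(\sin^2\theta_k)'+\tfrac12\si(\cos4\theta_k-\cos2\theta_k)
            -\nu_k^{-1}\si^2\sin^2\theta_k\sin2\theta_k .
\]
Subtract $\eps_kg_k$ and $\frac{\pi k}2\sin\pi kx=(\sin^2\frac{\pi kx}2)'$, and
replace $\theta_k$ by $\pi kx/2$ in the cosines. We obtain
\begin{equation}\label{eq:key}
   \frac{\pi k}2\,(g_k-\sin\pi kx)
      =p_k'+\tfrac12\si(\cos2\pi kx-\cos\pi kx)+R_k,
\end{equation}
where $p_k:=\sin^2\theta_k-\sin^2\frac{\pi kx}2$ and
\[
   |p_k|\le|\rho_k|,\qquad
   |R_k|\le3|\si\rho_k|+\nu_k^{-1}\si^2+|\eps_kg_k| .
\]
In particular, $p_k(0)=p_k(1)=0$, and Lemma~\ref{lem:rho} shows that
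$\|p_k\|_0$ and $\int_0^1|R_k|\,dx$ are at most $Cd_k$. Integrate~\eqref{eq:key}
against $f$. Integration by parts gives
\[
   \int_0^1fp_k'\,dx=-\int_0^1f'p_k\,dx
\]
and, for $m=k$ and $m=2k$,
\[
   \int_0^1f\si\cos\pi mx\,dx
     =f(1)\operatorname{Re}F_m(1)-\int_0^1f'\operatorname{Re}F_m\,dx .
\]
As $\max|f|\le C\|f\|_1$, each of the three terms of~\eqref{eq:key} contributes
at most $Cd_k\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Property (A1) was noted in Section~\ref{sec:pre}, and (A2) follows from
Lemma~\ref{lem:rho}. By~\eqref{eq:eps},
$-\eps_k=\int_0^1\si\sin\pi kx\,dx+\kappa_k(\si)$, so~\eqref{eq:si*2} becomes
\begin{equation}\label{eq:lin}
   \si^*=(I+K)\si+2\sum_{k\le N}\kappa_k(\si)\sin\pi kx,\qquad
   Kf:=2\sum_{k>N}\kappa_k(f)\sin\pi kx,
\end{equation}
for any $N\in\bN$. The sines are orthogonal both in $L_2(0,1)$ and in
$W^1_2(0,1)$, so Lemma~\ref{lem:key} yields
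\[
   \|Kf\|_j^2\le C\sum_{k>N}k^{2j}|\kappa_k(f)|^2
             \le C\|f\|_j^2\sum_{k>N}d_k^2,\qquad j=0,1 .
\]
Choose $N$ so large that $K$ has norm at most $\frac12$ in both spaces. Then
$I+K$ and its inverse $\sum_{m\ge0}(-K)^m$ are bounded in both spaces, and
hence in $W^s_2(0,1)$ by Proposition~\ref{pro:interp}. Thus $\si$ belongs to
$W^s_2(0,1)$ if and only if $(I+K)\si$ does. By~\eqref{eq:lin}, the latter
function differs from $\si^*$ by a trigonometric polynomial.
\end{proof}

\begin{remark}
The same proof applies to any interpolation space between $L_2(0,1)$ and
$W^1_2(0,1)$. For instance, Theorems~\ref{thm:reg} and~\ref{thm:main} remain
true for the Besov spaces $B^s_{2,r}(0,1)$ with $0<s<1$ and $1\le r\le\infty$.
\end{remark}

\section{The inverse problem}\label{sec:inverse}

For small data, we solve the problems~\eqref{eq:pruefer} for $\si$ and all the
angles simultaneously.

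\begin{lemma}\label{lem:small}
There is $\delta\in(0,\frac12]$ such that, whenever a real sequence $(\eps_k)$
has $\ell_2$-norm at most $\delta$, some real-valued $\si\in L_2(0,1)$
satisfies $z_k(\si)=(\pi k/2+\eps_k)^2$ for all $k\in\bN$.
\end{lemma}

\begin{proof}
Put $\nu_k:=\pi k/2+\eps_k$; then $\nu_k\ge k$. Let $X$ be the real Banach
space $C([0,1];\ell_2)$ with the supremum norm. With $\xi=(\xi_k)\in X$ we
associate
\[
   \si(x):=-2\sum_{k=1}^\infty\xi_k(1)\sin\pi kx,\qquad
   \rho_k(x):=\xi_k(x)+\int_0^x\si(t)\sin\pi kt\,dt .
\]
These depend linearly on $\xi$, and $\rho_k(1)=0$. By the Parseval and Bessel
relations, $\|\si\|_0\le\sqrt2\,\|\xi\|_X$ and
$\|(\rho_k(x))\|_{\ell_2}\le2\|\xi\|_X$ for each $x$. Set
$\theta_k:=\pi kx/2+\rho_k$ and
\begin{gather*}
   G_k:=\si(\sin2\theta_k-\sin\pi kx)+\nu_k^{-1}\si^2\sin^2\theta_k,\\
   (\Gamma\xi)_k(x):=\eps_kx+\int_0^xG_k(t)\,dt .
\end{gather*}
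If hats mark the objects associated with another element $\wh\xi\in X$, then
\[
   |G_k-\wh G_k|\le2|\si-\wh\si|\,|\rho_k|
      +(2|\wh\si|+\wh\si^2)\,|\rho_k-\wh\rho_k|+k^{-1}|\si^2-\wh\si^2| .
\]
Take the $\ell_2$-norm in $k$, integrate in $x$, and apply the Cauchy--Schwarz
inequality. For $\|\xi\|_X,\|\wh\xi\|_X\le r\le1$ this gives
\[
   \int_0^1\|(G_k-\wh G_k)\|_{\ell_2}\,dx\le C_0\,r\,\|\xi-\wh\xi\|_X
\]
with an absolute constant $C_0\ge1$. Note also that $G_k=0$ when $\xi=0$.
Hence, for $r:=1/(2C_0)$ and $\delta:=r/2$, the map $\Gamma$ sends the closed
ball of radius $r$ in $X$ to itself and has Lipschitz constant at most
$\frac12$ there. At its fixed point, $\theta_k(0)=0$, $\theta_k(1)=\pi k/2$,
and $\theta_k'=\nu_k+G_k+\si\sin\pi kx$. This is~\eqref{eq:pruefer} with
$\nu=\nu_k$, so $z_k(\si)=\nu_k^2$ by Lemma~\ref{lem:pruefer}.
\end{proof}

Next, one eigenvalue can be moved to any position between its neighbours. We
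agree that $z_0:=-\infty$.

\begin{lemma}\label{lem:move}
Let $\si\in L_2(0,1)$ be real-valued, $k\in\bN$, and
$z_{k-1}(\si)<b<z_{k+1}(\si)$. Then there is a real-valued
$\wt\si\in L_2(0,1)$ with $z_k(\wt\si)=b$ and $z_j(\wt\si)=z_j(\si)$ for all
$j\ne k$.
\end{lemma}

\begin{proof}
Put $a:=z_k$ and $w:=u(\cdot,a)$; we may assume $b\ne a$. Let $\chi(\cdot,z)$
be the angle with $\chi(1,z)=\pi(k-1)/2$, and let $y$ be a solution
of~\eqref{eq:sys} for $z=b$ with angle $\chi(\cdot,b)$.

\textbf{Step 1: the Wronskian $W:=wy^{[1]}-w^{[1]}y$ is positive.}
By Proposition~\ref{pro:sturm},
\begin{gather*}
   \chi(x,b)\le\chi(x,z_{k-1})=\phi(x,z_{k-1})\le\phi(x,a),\\
   \phi(x,a)\le\phi(x,z_{k+1})=\chi(x,z_{k+1})+\pi\le\chi(x,b)+\pi ;
\end{gather*}
for $k=1$ the first line is replaced by $\chi(x,b)\le0\le\phi(x,a)$. In each
line one inequality is strict for $x>0$ and the other for $x<1$. Hence
$0<\phi(x,a)-\chi(x,b)<\pi$ on $[0,1]$, and $W$ is a positive multiple of the
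sine of this difference.

\textbf{Step 2: the Darboux transformation.}
By~\eqref{eq:sys}, $W'=(a-b)wy$. Define
\[
   \gamma:=\frac{a-b}W,\qquad h:=\frac{W'}W=\gamma wy,\qquad
   \wt\si:=\si-2h\in L_2(0,1).
\]
For $z\in\bR$ and $u=u(\cdot,z)$, put
\[
   J(x):=\int_0^xwu\,dt,\qquad \wt u:=u-\gamma Jy,\qquad
   v:=u^{[1]}-\gamma Jy^{[1]} .
\]
Since $\gamma'=-h\gamma$, we have $(\gamma J)'=\gamma w\wt u$. Moreover,
\begin{equation}\label{eq:wr}
   wu^{[1]}-w^{[1]}u=(a-z)J,\qquad wv-w^{[1]}\wt u=(b-z)J ;
\end{equation}
the first identity is checked by differentiation, and the second follows on
subtracting $\gamma JW=(a-b)J$. With $m:=\gamma(w^{[1]}y+wy^{[1]})$, we find
from~\eqref{eq:sys} and~\eqref{eq:wr} that
\begin{align*}
   \wt u'&=(\si-h)\wt u+v,\\
   v'&=-(\si^2+z)\wt u-\si v+(b-z)\gamma Jy-\gamma wy^{[1]}\wt u\\
     &=-(\si^2+z+m)\wt u-(\si-h)v,\\
   h'&=2\si h-h^2+m .
\end{align*}
Consequently,
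\[
   \wt u'=\wt\si\wt u+(v+h\wt u),\qquad
   (v+h\wt u)'=-(\wt\si^2+z)\wt u-\wt\si(v+h\wt u).
\]
So $(\wt u,v+h\wt u)$ solves~\eqref{eq:sys} with $\wt\si$ in place of $\si$,
and it equals $(0,1)$ at $x=0$.

\textbf{Step 3: the new spectra.}
At $x=1$ we have $w=y^{[1]}=0$ if $k$ is even, and $w^{[1]}=y=0$ if $k$ is odd.
In both cases $h(1)=0$, so the new eigenvalues are the zeros, in $z$, of
$\wt u(1)$ and of $v(1)$. The definitions and~\eqref{eq:wr} give
\begin{alignat*}{3}
   v(1)&=u^{[1]}(1),&\qquad (a-z)\,\wt u(1)&=(b-z)\,u(1)
        &\qquad&\text{for even }k,\\
   \wt u(1)&=u(1),&\qquad (a-z)\,v(1)&=(b-z)\,u^{[1]}(1)
        &\qquad&\text{for odd }k.
\end{alignat*}
For $z=a$ we have $u=w$ and $J(1)>0$. Then $\wt u(1)=-(\gamma Jy)(1)\ne0$ for
even $k$, and $v(1)=-(\gamma Jy^{[1]})(1)\ne0$ for odd $k$. Thus the eigenvalue
$a$ is replaced by $b$, and nothing else changes in either spectrum.
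\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Define $\nu_k$ and $\eps_k$ as in~\eqref{eq:si*2}, and choose $N$ with
$\sum_{k>N}\eps_k^2\le\delta^2$. Apply Lemma~\ref{lem:small} to the sequence
$(0,\dots,0,\eps_{N+1},\eps_{N+2},\dots)$. This gives $\si_0$ with
$z_k(\si_0)=\nu_k^2$ for all $k>N$. The sequences $(z_k(\si_0))$ and
$(\nu_k^2)$ increase strictly, and hence so does their minimum $(m_k)$. Using
Lemma~\ref{lem:move}, lower the $k$-th eigenvalue to $m_k$ for $k=1,\dots,N$ in
turn, and then raise it to $\nu_k^2$ for $k=N,\dots,1$ in turn. Each move keeps
the sequence strictly increasing and is therefore allowed. We end with a
function $\si$ such that $z_k(\si)=\nu_k^2$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is contained in Theorem~\ref{thm:reg}. Conversely, under (A1) and
(A2), Theorem~\ref{thm:ex} provides a real-valued $\si\in L_2(0,1)$ with the
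prescribed spectra. If $\si^*\in W^s_2(0,1)$, then $\si\in W^s_2(0,1)$ by
Theorem~\ref{thm:reg}.
\end{proof}

\appendix
\section{Interpolation in the spaces $W^s_2(0,1)$}\label{sec:sobolev}

We take $W^0_2(0,1)=L_2(0,1)$ and use the norm
$\|f\|_1=(\|f\|_0^2+\|f'\|_0^2)^{1/2}$ in $W^1_2(0,1)$. For every $s\in(0,1)$,
including $s=\frac12$,
\[
   W^s_2(0,1)=[W^1_2(0,1),L_2(0,1)]_{1-s}
\]
with equivalent norms~\cite[Ch.~1, \S9]{LM}. The interpolation theorem for
linear operators~\cite[Ch.~1, Theorem~5.1]{LM} therefore has the following
special case.

\begin{proposition}\label{pro:interp}
If a bounded linear operator in $L_2(0,1)$ restricts to a bounded operator in
$W^1_2(0,1)$, then it restricts to a bounded operator in $W^s_2(0,1)$ for all
$s\in[0,1]$.
\end{proposition}

\end{document}
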